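# Global Uniqueness of the Courant–Friedrichs Transonic Shock for Two-Dimensional Steady Euler Flows in a Divergent Nozzle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the steady full Euler system in a plane nozzle with straight divergent walls, with a radial supersonic inflow and a constant exit pressure. We prove that the radial solution of Courant and Friedrichs is the only transonic shock solution in each of three situations: the nozzle is narrow, with any length and Mach number; the radial shock is near the exit, with any opening angle and Mach number; or the radial shock is sufficiently weak, with any opening angle and length. A competing solution is only required to be subsonic and to move outward behind its front. No condition is placed on the pressure across the front, and the nozzle need not be close to a flat duct. For every opening angle, length and shock strength, we also prove that a solution whose front is nearly normal to the incoming flow is radial.

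## 1. Introduction and main results

Courant and Friedrichs [5, §147] showed that a radial supersonic flow in an angular sector can be matched to a given exit pressure by exactly one circular shock. Their argument gives uniqueness among radial flows. It leaves open whether the same data admit another flow, with a non-circular front and a rotational subsonic part. For potential flow, Liu and Yuan [17] proved that there is no other solution. For the full Euler system, uniqueness without a smallness assumption on the solution was obtained by Fang, Liu and Yuan [9] in a flat duct. Fang, Gao and Xiang [8] extended this to an almost flat expanding nozzle, assuming that the pressure behind the front stays above the critical value of the shock polar. This paper treats the full Euler system in the original nozzle of Courant and Friedrichs, where the area ratio or the opening angle may be large.

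### 1.1. The transonic shock problem in an angular sector

In polar coordinates $(r,y)$, the nozzle is
$$\mathcal D=\{r_0<r<r_1,\ 0<y<\Theta\},\qquad 0<\Theta\le 2\pi .$$
The gas is polytropic with exponent $\gamma>1$ and satisfies
$$\operatorname{div}(\rho\mathbf u)=0,\qquad \operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla p=0,\qquad \operatorname{div}(\rho B\mathbf u)=0, \tag{1.1}$$
where $q=|\mathbf u|$ and $B=\frac{q^2}{2}+\frac{\gamma p}{(\gamma-1)\rho}$. The radial and angular velocities are $u=q\cos\omega$ and $v=q\sin\omega$. The Mach number is given by $M^2=\rho q^2/(\gamma p)$. A constant, outward, radial supersonic state on $r=r_0$ determines a radial supersonic flow $U_-(r)$ for all $r\ge r_0$.

**Problem ⟦CF⟧.** Given $U_-$ and a constant $p_e>0$, find $f\in C^1[0,\Theta]$ with $r_0<f<r_1$, and a flow $U=(\rho,\mathbf u,p)$, such that:

1. $U=U_-$ for $r<f(y)$.
2. In $\mathcal D_+=\mathcal D\cap\{r>f(y)\}$, the flow belongs to $C^1(\mathcal D_+)\cap C(\overline{\mathcal D_+})$ and solves (1.1). On $\overline{\mathcal D_+}$ one has $\rho,p,u>0$ and $M<1$. The functions $p$ and $\omega$ are $C^1$ up to the boundary, except possibly at the four corners.
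3. The Rankine–Hugoniot conditions hold on $r=f(y)$.
4. $v=0$ on the walls and $p=p_e$ on $r=r_1$.

The angle $\beta$ between the normal to the front and the radial direction is defined by $\tan\beta=f'/f$.

### 1.2. The radial solutions

For any solution, $B$ is constant in the whole nozzle. The total pressure
$$\sigma=p\Big(1+\frac{\gamma-1}{2}M^2\Big)^{\gamma/(\gamma-1)}$$
is then a decreasing function of the entropy. It equals a constant $\sigma_-$ ahead of the front and is constant on each streamline behind it. With $t=p/\sigma$,
$$q=Q(t):=\sqrt{2B\big(1-t^{(\gamma-1)/\gamma}\big)},\qquad \frac1{\rho q}=\frac{\alpha(t)}{\sigma},\quad \alpha:=-Q',\qquad \frac{t\alpha'}{\alpha}=\frac{1-M^2}{\gamma M^2}. \tag{1.2}$$
The function $\alpha$ has its minimum at the sonic value $t_*$, and $\alpha''>0$ on $[t_*,1)$. We choose the units of speed and pressure so that
$$\alpha(t_*)=1,\qquad r\rho_-q_-=1 .$$
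Let $T:[1,\infty)\to[t_*,1)$ be the inverse of $\alpha$ on the subsonic branch. It is increasing and concave. The radial subsonic flow with $r\rho q=1$ and total pressure $\sigma$ has pressure
$$P(r,\sigma)=\sigma T(r\sigma).$$

Let $S(r)$ and $p_+(r)=P(r,S(r))$ be the total pressure and the pressure behind a normal shock at radius $r$. Differentiating the jump relation $q_-+rp_-=Q(p_+/S)+rp_+$ gives
$$rS'(r)=-\frac{p_+-p_-}{T(rS)}=-S\,\frac{p_+-p_-}{p_+}<0. \tag{1.3}$$
The *Courant–Friedrichs solution* $U^\tau$ has the front $f\equiv\tau$ and the pressure $P(r,S(\tau))$ behind it. By (1.3), its exit pressure decreases strictly with $\tau$. Hence there is exactly one radial solution when $p_e$ lies in
$$\mathcal I=\big(p_+(r_1),\ P(r_1,S(r_0))\big),$$
and there is none otherwise.

### 1.3. Uniqueness for the problem ⟦CF⟧

**Theorem 1.1.** *There is $\delta_0>0$, depending only on $\gamma$, such that (i) and (ii) hold.*

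*(i) Suppose that $\Theta\le\delta_0$ or $r_1/r_0\le1+\delta_0$. If $p_e\in\mathcal I$, the Courant–Friedrichs solution is the only solution of ⟦CF⟧. If $p_e\notin\mathcal I$, there is no solution.*

*(ii) If $p_e=P(r_1,S(\tau))$ with $r_1/\tau\le1+\delta_0$, then $U^\tau$ is the only solution.*

*Moreover, for any $\Theta_0\in(0,\pi/2)$ and $L>1$ there is $M_*=M_*(\gamma,\Theta_0,L)>1$ such that (iii) holds.*

*(iii) If $p_e=P(r_1,S(\tau))$ with $M_-(\tau)\le M_*$, and either $\Theta\le\Theta_0$ or $r_1/\tau\le L$, then $U^\tau$ is the only solution.*

We deduce Theorem 1.1 from the following result, which applies to every nozzle and every shock strength.

**Theorem 1.2.** *For any $\Theta_0\in(0,\pi/2)$ and $L>1$ there is $\delta=\delta(\gamma,\Theta_0,L)>0$ with the following property. Let $(f,U)$ solve ⟦CF⟧ with $|\beta|\le\delta$, and assume that either $\Theta\le\Theta_0$ or $r_1\le L\min f$. Then $(f,U)$ is a Courant–Friedrichs solution.*

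**Remark 1.3.** In Theorem 1.1 the state behind a competing front may lie anywhere on the subsonic arc of the shock polar, including its weak branch. The constants do not depend on any bound for the derivatives of the competing solution, or on how close it comes to sonic or stagnation states. In (i) they are also independent of the incoming Mach number and, for narrow nozzles, of the length.

**Remark 1.4.** By (2.4) below, the hypothesis of Theorem 1.2 says that $p/p_+(f)$ is close to $1$ on the front. Nothing is assumed small in the subsonic region.

**Remark 1.5.** When none of the three regimes of Theorem 1.1 applies, we do not exclude solutions with a steep front. We also keep the data exactly radial, so the perturbed inflows allowed in [8] are not covered.

The main obstacle is the entropy generated by a non-circular front. It is carried downstream, changes the pressure gradient there, and so acts back on the front. The radial flows therefore do not obey the comparison principle that settles the potential case. They still give bounds, which we obtain from a potential for the angular momentum. Together with a De Giorgi iteration, these bounds show that every front is nearly normal in the three regimes of Theorem 1.1.

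A second obstacle is that a nearly normal front gives no pointwise control of the flow behind it. The equations degenerate behind a weak shock, and in a long nozzle a small variation of entropy can produce jets and nearly stagnant regions. We therefore use integral identities that contain no derivatives of the flow. A div–curl identity bounds a relative energy by the variation of the total pressure. The balance of radial momentum bounds the slope of the front by that energy. Together they force a non-circular front to have a substantial Fourier mode of low frequency. An ordinary differential system with positive coefficients shows that such a mode is incompatible with a constant exit pressure.

Most earlier work on transonic shocks in divergent nozzles concerns solutions close to the radial one. For two dimensions, see S. Chen [4], Cui–Yin [6], Li–Xin–Yin [13, 14, 15] and Liu–Yuan [16]. For three dimensions, see Chen–Yuan [3] and the account in Weng–Yang [20]. Several shock positions can occur when the nozzle is not monotone [7, 10]. Uniqueness in the large was studied in [2, 17] for potential flow and in [8, 9] for the Euler system.

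We use several ideas from earlier work. Touching a solution with the one-dimensional family comes from [2, 17]. The elliptic system for the pressure and the flow angle appears in Serre [19] and is the basis of [8, 9]. Potentials for the momentum equations go back at least to Martin [18]. The sign used in §4.3 is the one behind the unique solvability of the linearized nonlocal problem in [14, 15]. The relative energy is in the spirit of Dafermos [1], and the level-set iteration is that of De Giorgi and Stampacchia.

### 1.4. Plan of the paper

Section 2 contains the estimates valid for every solution. Section 3 establishes the integral inequalities for nearly normal fronts. Theorems 1.2 and 1.1 are proved in Section 4.

## 2. A priori estimates for the position and slope of the shock front

Fix a solution of ⟦CF⟧. The scaling $(r,p,\rho)\mapsto(\mu r,p/\mu,\rho/\mu)$ preserves our normalizations, and we use it to arrange $\min f=1$. Set
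$$x=\ln r,\qquad \xi=\ln f,\qquad b=\max f,\qquad \xi_b=\ln b,\qquad X=\ln r_1 .$$
Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $\gamma$, and $A\asymp A'$ means $cA'\le A\le CA'$.

### 2.1. Shock relations and Lagrangian coordinates

The function $\alpha^{-2}$ is a constant multiple of $t^{2/\gamma}(1-t^{(\gamma-1)/\gamma})$. It has a nondegenerate maximum at $t_*$ and a simple zero at $1$. Hence $T(z)$ and $zQ(T(z))$ are smooth positive functions of $z^{-2}\in[0,1)$, and
$$1-T(z)\asymp z^{-2},\qquad T(z)-T(z')\asymp\frac{z'^{-2}-z^{-2}}{(1-1/z)^{1/2}}\quad(1\le z'<z). \tag{2.1}$$
In particular, $T$ is Hölder continuous with exponent $1/2$.

We measure closeness to the sonic state by the decreasing function
$$\lambda(x)=\Big(1-\frac1{r\sigma_-}\Big)^{-1/2}\ge1 .$$
The identity $r\sigma_-=\alpha(p_-/\sigma_-)$ shows that $\sigma_->1$ and $1-M_-^{-2}\asymp\lambda^{-1}$. The function $\lambda^{-2}$ is concave in $x$, has slope at most $1$, and is at least $1-e^{-x}$. Consequently, for $0<x\le1$,
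$$\int_0^x\lambda\le2x\lambda(x)\le C\sqrt x,\qquad \int_0^x\lambda^{-1}\asymp\frac{x}{\lambda(x)}. \tag{2.2}$$

On the front, put $\bar\sigma(y)=S(f(y))$ and $\Delta(y)=\sigma-\bar\sigma$. Thus $\Delta$ is the total pressure gained because the shock is oblique.

**Lemma 2.1.** *For $r\ge1$,*
$$1<rS\le C,\qquad 1-\frac1{rS}\asymp\lambda^{-2},\qquad -r^2S'\asymp r(p_+-p_-)\asymp\lambda^{-1}.$$
*On the front, $\omega$ has the sign of $\beta$, and*
$$\tan^2\beta\le\frac{\gamma+1}2,\qquad \beta^2\le\frac C\lambda,\qquad |\omega|\asymp\frac{|\beta|}{\lambda},\qquad \Delta\asymp\frac{\beta^2}{\lambda^2}\asymp(\bar\sigma')^2 . \tag{2.3}$$
*In $\mathcal D_+$ one has $\sigma\asymp\rho\asymp1$.*

*Proof.* Behind a normal shock,
$$1-M_+^2=\frac{(\gamma+1)(M_-^2-1)}{2\gamma M_-^2-\gamma+1}\asymp\lambda^{-1},\qquad M_+^2\ge\frac{\gamma-1}{2\gamma},\qquad p_+-p_-=\frac{2\rho_-q_-^2}{\gamma+1}(1-M_-^{-2}).$$
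Since $rS=\alpha(p_+/S)$ and $r\rho_-q_-^2=q_-\asymp1$, the first line follows from these formulas and (1.3).

Let $q_*=Q(t_*)$. Across the front the speed drops from above $q_*$ to below $q_*$, so the shock is compressive and $M_-\cos\beta>1$. The tangential velocity is continuous, so $q_-|\sin\beta|<q_*$. Therefore
$$\sin^2\beta<\min\Big\{1-M_-^{-2},\ 1-\tfrac2{\gamma+1}(1-M_-^{-2})\Big\}\le\frac{\gamma+1}{\gamma+3}.$$
This proves the first two bounds in (2.3). It also gives $b\le C$ and $\bar\sigma\asymp1$.

The pressure behind the front is
$$p=p_+(f)-\frac{2}{\gamma+1}\rho_-q_-^2\sin^2\beta . \tag{2.4}$$
If $[u_n]>0$ is the drop in normal velocity, then $v=[u_n]\sin\beta$. We have $[u_n]\le C(p-p_-)\le C/\lambda$ and $[u_n]\ge c(q_-^2-q_*^2)\ge c/\lambda$. This gives the statements about $\omega$.

Finally, $\ln(\sigma_-/\sigma)$ is a function of $m=M_-^2\cos^2\beta$, with derivative
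$$\frac{2\gamma(m-1)^2}{m(2\gamma m-\gamma+1)(2+(\gamma-1)m)}\asymp\frac{(1-1/m)^2}{m}.$$
Integration from $M_-^2\cos^2\beta$ to $M_-^2$ gives $\Delta\asymp\beta^2/\lambda^2$. Also $\bar\sigma'=fS'(f)\tan\beta$. It follows that $\sigma\asymp1$, and $\rho\asymp\sigma$ for subsonic states. ∎

Since $\omega=0$ on the walls, $\beta$ vanishes wherever $f$ attains its maximum or minimum. Thus
$$\sigma_0:=\min\sigma=S(b),\qquad \sigma_1:=\max\sigma\in[S(1),\sigma_-].$$
For the radial subsonic flows, define
$$\mathsf G(r,\sigma)=r^2\partial_xP=r^3\sigma^2T'(r\sigma),\qquad \mathsf R(r,\sigma)=\frac1{rQ(T(r\sigma))}.$$
Here $\mathsf R$ is the density and $\mathsf G\mathsf R=(1-M^2)^{-1}$. If $\max\{S(r),\sigma_0\}\le\sigma\le\sigma_1$, then $1-1/(r\sigma)\asymp\lambda^{-2}$, and so
$$t_*\le P_\sigma\le C\lambda,\qquad \mathsf G\asymp\lambda,\qquad \mathsf R\asymp1,\qquad \mathsf G\mathsf R\ge1. \tag{2.5}$$
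For $x\ge d>0$, the derivatives $P_{\sigma\sigma}$, $\mathsf G_\sigma$ and $\mathsf R_\sigma$ are bounded in this range by a constant $C_d$ depending only on $\gamma$ and $d$.

Let $\psi$ be the stream function, with $d\psi=r\rho(u\,dy-v\,dx)$ and $\psi=y$ ahead of the front. Because $u>0$, we may use $(x,\psi)$ as coordinates. The subsonic region becomes $\{\xi(\psi)<x<X,\ 0<\psi<\Theta\}$, and $\sigma,\bar\sigma,\Delta$ become functions of $\psi$. Put
$$W=y-\psi,\qquad w=\tan\omega,\qquad \ell=rv,\qquad h=\frac1{r\rho q},\qquad a=\frac1{r\rho u}=\frac h{\cos\omega}.$$
Then $W=0$ on the walls, on the front and ahead of it. The balances of mass, angular momentum and radial momentum read
$$dW=w\,dx+(a-1)\,d\psi,\qquad d\Phi=-r^2p\,dx+\ell\,d\psi, \tag{2.6}$$
$$\partial_x(u+rpa)-\partial_\psi(rpw)=rpa+vw. \tag{2.7}$$
They hold weakly in the whole nozzle, and the second equation in (2.6) defines a Lipschitz function $\Phi$. On the front, (2.7) says that $u+rp=q_-+rp_-$.

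In the $(x,y)$ plane, let $\theta=\omega+y$, $\partial_\parallel=\cos\omega\,\partial_x+\sin\omega\,\partial_y$ and $\partial_\perp=-\sin\omega\,\partial_x+\cos\omega\,\partial_y$. The usual system for the pressure and the flow angle is
$$\partial_\parallel p=G\,\partial_\perp\theta,\qquad \partial_\perp p=-\rho q^2\,\partial_\parallel\theta,\qquad G=G(p,\sigma)=\frac{\gamma pM^2}{1-M^2}. \tag{2.8}$$
At fixed $p$, the coefficient $G$ increases with $\sigma$ as long as the state is subsonic.

### 2.2. Comparison with radial flows

Let $j(p,\sigma)=\sigma/\alpha(p/\sigma)$ be the mass flux density for $t_*\sigma\le p<\sigma$. Extend it by $j=\sigma$ for $p<t_*\sigma$ and by $j=0$ for $p\ge\sigma$. Then $j/\sigma$ is a nonincreasing function of $t=p/\sigma$. For $t<1$, the quantity $\sigma\partial_\sigma\ln j$ is a nondecreasing, locally Lipschitz function of $t$, and
$$1\le\sigma\,\partial_\sigma\ln j\le\frac C{1-t}. \tag{2.9}$$

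By (1.2), $t\alpha(t)$ is increasing, so $rp_-<t_*$. Behind the front, $rp>t_*r\sigma>t_*$. Thus $p>p_-(r)$ there, and $\Phi$ lies strictly below the function of $x$ with which it coincides ahead of the front.

For $0\le x\le X$, let $p_m(x)$ be the downstream pressure at a minimum point of $\Phi(x,\cdot)$ in $\overline{\mathcal D_+}$. For $\xi_b\le x\le X$, let $p_M(x)$ be the downstream pressure at a maximum point. At all these points $\omega=0$, and
$$p_m(0)=p_+(1),\qquad p_M(\xi_b)=p_+(b),\qquad p_m(X)=p_M(X)=p_e .$$

**Lemma 2.2.** *The function $r\,j(p_m,\sigma_0)$ is nonincreasing. For every constant $\sigma^*\ge\sigma_1$, the function $r\,j(p_M,\sigma^*)$ is nondecreasing. In particular,*
$$r_1j(p_e,\sigma_0)\le j(p_+(1),\sigma_0)\le\frac{\sigma_0}{S(1)},\qquad r_1j(p_e,\sigma^*)\ge b\,j(p_+(b),\sigma^*)\ge\frac{\sigma^*}{\sigma_0}, \tag{2.10}$$
*and*
$$P(r_1,\sigma_0)\le p_e\le P(r_1,\sigma_1). \tag{2.11}$$

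*Proof.* Suppose that the first function takes values $m'<m''$ at points $x'<x''$. Since $p_m>t_*\sigma_0$, we have $m'<e^{x'}\sigma_0$. Choose a smooth function $m(x)$ with positive derivative and with values in $(m',\min\{m'',e^{x'}\sigma_0\})$. Define $\Pi(x)\in(t_*\sigma_0,\sigma_0)$ by $r\,j(\Pi,\sigma_0)=m$. As $\partial_p\ln j=-1/G$,
$$\Pi(x')<p_m(x'),\qquad \Pi(x'')>p_m(x''),\qquad \Pi'<G(\Pi,\sigma_0).$$
By the first two inequalities, $\Phi+\int r^2\Pi\,dx$ attains its minimum over $[x',x'']\times[0,\Theta]$ at a point with $x'<x<x''$. This point lies strictly behind the front.

In the coordinates $(x,y)$ we have $\Phi_x=-r^2(p+\rho v^2)$ and $\Phi_y=r^2\rho uv$. At the minimum point, therefore,
$$\omega=0,\qquad p=\Pi,\qquad p_x\le\Pi',\qquad \omega_y\ge0 .$$
This remains true on a wall, where $\omega=0$ by the boundary condition. Now (2.8) gives $p_x=G(\Pi,\sigma)(1+\omega_y)\ge G(\Pi,\sigma_0)>\Pi'$, a contradiction.

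If the second function takes values $m'>m''$ at $x'<x''$, choose $m(x)$ with negative derivative and values in $(m'',m')$. Define $\Pi\in(t_*\sigma^*,\sigma^*)$ by $r\,j(\Pi,\sigma^*)=m$. At a maximum point of $\Phi+\int r^2\Pi\,dx$, the same reasoning gives
$$\Pi'\le p_x\le G(\Pi,\sigma^*)<\Pi',$$
which is again impossible.

Finally, (2.10) follows from $r\,j(p_+(r),S(r))=1$ and the monotonicity of $j/\sigma$. It implies (2.11). ∎

**Lemma 2.3.** *Let $p_e=P(r_1,S(\tau))$. For each $\varepsilon>0$ there is $\varepsilon'=\varepsilon'(\gamma,\varepsilon)>0$ such that:*

*(i) if $r_1/\tau\le1+\varepsilon'$, then $X\le\varepsilon$;*

*(ii) if $M_-(\tau)\le1+\varepsilon'$, then $|\beta|\le\varepsilon$ and $\tau\le2$.*

*Proof.* (i) By (1.3), $1\le S(\tau)/S(r_1)\le1+\varepsilon'$. Also $p_e/S(\tau)=T(r_1S(\tau))\le1-c$. Hence (2.9) gives $r_1j(p_e,S(r_1))\ge1-C\varepsilon'$. Since $S(r_1)\le\sigma_0$, (2.10) yields
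$$\frac{S(r_1)}{S(1)}\ge r_1j(p_e,S(r_1))\ge1-C\varepsilon'.$$
On the other hand, Lemma 2.1 gives $\ln(S(1)/S(r_1))\ge c\int_0^X(1-e^{-x})^{1/2}dx$. So $X$ is small.

(ii) The number $\nu=1-S(\tau)/\sigma_-$ tends to $0$ with $\varepsilon'$. If $p_e/S(\tau)\le1-\sqrt\nu$, then (2.9) and (2.10), with $\sigma^*=\sigma_-$, give
$$\frac{\sigma_-}{\sigma_0}\le\frac{j(p_e,\sigma_-)}{j(p_e,S(\tau))}\le1+C\sqrt\nu .$$
Otherwise $\sigma_0>p_e\ge(1-\sqrt\nu)(1-\nu)\sigma_-$, because every streamline reaches the exit. In both cases $S(b)/\sigma_-$ is close to $1$, and hence so is $M_-(b)$. It remains to recall that $\sin^2\beta\le1-M_-(b)^{-2}$ and $\tau\le\tau\sigma_-=\alpha(p_-(\tau)/\sigma_-)$. ∎

### 2.3. Estimates for the flow angle

By Lemma 2.1 and (2.4), there is $c_0=c_0(\gamma)\in(0,1)$ such that $\xi_b\le c_0$ implies
$$t_*\sigma<p\le\sigma_0-3c_0\quad\text{on the front.} \tag{2.12}$$

**Lemma 2.4.** *Let $\xi_b\le c_0$, $0<\varepsilon\le c_0$, $X_1\ge1$ and $0<t_0\le\frac12$. In $\overline{\mathcal D_+}$, set*
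$$\zeta=|\omega|-\frac2\varepsilon(p-\sigma_0+2\varepsilon)_+-2(x-X_1)_+ .$$
*Assume one of the following:*

*(a) $|\omega|\le t_0$ on the front;*

*(b) $\lambda(0)\le\Lambda$, and $t_0$ is sufficiently small in terms of $\gamma$ and $\Lambda$.*

*There is $\mu_0>0$, depending only on $\gamma,\varepsilon,t_0$ and, in case (b), on $\Lambda$, with the following property. If the area of $\{\zeta>t_0\}$ in the $(x,y)$ plane is at most $\mu_0$, then $\zeta\le2t_0$ everywhere.*

*Proof.* In this proof the constants may depend on the same quantities as $\mu_0$. By the reflection $y\mapsto\Theta-y$, we may replace $|\omega|$ by $\omega$. For $t_0\le t<2t_0$, put
$$g=g(\zeta)=\big(\min\{\zeta,2t_0\}-t\big)_+^2,\qquad \Gamma(\zeta)=\int_t^\zeta g,\qquad \mu(t)=|\{\zeta>t\}| .$$
The functions $g$ and $\Gamma$ are Lipschitz in $\overline{\mathcal D_+}$ and vanish near the walls.

*Step 1. A trace inequality.* At points of the front where $g>0$, (2.3) gives $\xi'=\tan\beta\ge ct_0$. The divergence theorem gives
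$$\iint g_y=\int_{\rm front}g\,\xi'\,dy,\qquad \iint g_x=\int_{\rm exit}g\,dy-\int_{\rm front}g\,dy .$$
These identities bound the boundary integral of $g$. We also apply the Sobolev inequality $BV(\mathbb R^2)\subset L^2(\mathbb R^2)$ [11] to the extension of $g$ by zero. The result is
$$\int_{\partial\mathcal D_+}g+\|g\|_{L^2}\le C\iint|\nabla g| . \tag{2.13}$$

*Step 2. The boundary term.* We claim that
$$\Big|\int_{\rm front}\Gamma\,dp\Big|\le C\int_{\rm front}g . \tag{2.14}$$
By (2.12), $\zeta=\omega$ on the front. In case (a) both sides therefore vanish.

In case (b), the shock relations give $\omega=\Omega(\xi,\beta)$ and $p=\mathsf p(\xi,\beta)$. These functions are smooth on the subsonic arcs of the shock polars, with bounds depending only on $\gamma$ and $\Lambda$. By (2.3), $\Omega\ge c\beta$ for $\beta\ge0$, and in particular $\Omega_\beta(\xi,0)\ge c$. So for small $t_0$ the function $g(\Omega(\xi,\beta))$ is nondecreasing in $\beta$ on the whole arc.

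Let $\mathcal N(\xi,\beta)=\int_0^\beta\Gamma(\Omega)\,\mathsf p_\beta\,d\beta'$. By (2.4), $\beta$ is $C^1$ along the front wherever it is positive, and $\mathcal N=0$ for $\beta\le ct_0$. Along the front,
$$\Gamma\,dp=d\mathcal N+(\Gamma\mathsf p_\xi-\mathcal N_\xi)\,d\xi .$$
The bound $\Gamma\le Cg$ and the monotonicity just noted give $|\Gamma\mathsf p_\xi-\mathcal N_\xi|\le Cg$. Since $\mathcal N$ vanishes at both ends of the front, (2.14) follows.

*Step 3. Iteration.* By (2.8),
$$J:=p_x\theta_y-p_y\theta_x=G(\partial_\perp\theta)^2+\rho q^2(\partial_\parallel\theta)^2 .$$
On $\{\zeta>0\}$ we have $p<\sigma_0-\varepsilon$. Hence $\rho q^2\ge c$ and $|\nabla\theta|^2\le CJ$ there. Where $p\ge\sigma_0-2\varepsilon$, (2.12) gives $p-t_*\sigma\ge c_0$, so $G\le C$ and $|\nabla p|^2\le CJ$. Thus $|\nabla\zeta|^2\le C(J+1)$ on $\{\zeta>0\}$.

With $Y=y+2(x-X_1)_+$,
$$g\,dp\wedge d\theta=-d(\Gamma\,dp)+d(gp\,dY)-p\,dg\wedge dY .$$
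We integrate this identity, using (2.13), (2.14) and the fact that $dp=0$ along the exit. This gives $\iint gJ\le C\iint|\nabla g|$. Hence
$$\iint|\nabla g|^2\le4\iint g|\nabla\zeta|^2\le C\iint|\nabla g|+C\mu(t).$$
The Cauchy–Schwarz inequality now gives $\iint|\nabla g|\le C\mu(t)$. By (2.13),
$$(t'-t)^4\mu(t')\le C\mu(t)^2\qquad(t_0\le t<t'\le2t_0).$$
By Stampacchia's lemma [12, Ch. II, Lemma B.1], this implies $\mu(2t_0)=0$ whenever $2^8C\mu(t_0)\le t_0^4$. ∎

**Lemma 2.5.** *For each $\delta>0$ there is $\delta'=\delta'(\gamma,\delta)>0$ such that $\min\{\Theta,X\}\le\delta'$ implies $|\beta|\le\delta$.*

*Proof.* By (2.3), $\xi_b\le\min\{C\Theta,X\}\le C\delta'$. If $\lambda(0)>\Lambda$, then
$$\beta^4\le C\lambda(\xi_b)^{-2}\le C(\Lambda^{-2}+\xi_b).$$
This suffices once $\Lambda$ is fixed large and $\delta'$ is small.

If $\lambda(0)\le\Lambda$, use Lemma 2.4(b) with $\varepsilon=c_0$ and $X_1=1$. The set $\{\zeta>t_0\}$ has area at most $\Theta\min\{X,2\}\le2\pi\delta'$. For small $\delta'$ we obtain $|\omega|\le2t_0$ on the front, so $|\beta|\le C\Lambda t_0$. We choose first $t_0$ and then $\delta'$. ∎

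## 3. Integral estimates behind a nearly normal shock front

From here to the end of §4.3 we assume $|\beta|\le\delta$, with $\delta$ small. Put $\eta=\sigma-\sigma_0$. By Lemma 2.1 and the monotonicity of $\lambda$,
$$\xi_b\le C\delta,\qquad 0\le\eta\le C\delta,\qquad \lambda^2\Delta\le C\delta^2\ \text{ behind the front.} \tag{3.1}$$
We work in the coordinates $(x,\psi)$ and write $\langle\cdot\rangle$ for the mean over $\psi\in(0,\Theta)$. Integrands defined only behind the front are extended by zero. The departure of the front from a circle is measured by
$$E=\langle\Delta\rangle,\qquad N=\langle\eta^2\rangle^{1/2},\qquad D=\operatorname{osc}\bar\sigma=S(1)-\sigma_0 .$$

### 3.1. The relative energy

On each streamline we use two radial flows. The first has the total pressure $\sigma$ of that streamline, and its pressure and speed are denoted $\tilde P=P(r,\sigma)$ and $\tilde q$. The second has total pressure $\bar\sigma$, with pressure $\bar P=P(r,\bar\sigma)$ and speed $\bar q$. By (2.3) and (2.5),
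$$0\le\tilde P-\bar P\le C\lambda\Delta,\qquad |\bar P_\psi|\le C\lambda\sqrt\Delta . \tag{3.2}$$
Define
$$\varpi=r^2(p-\tilde P),\qquad \mathfrak e=\varpi(a-1)+\ell w,\qquad \mathcal E(x)=\langle\mathfrak e\rangle,$$
and let $\mathcal G_\varepsilon=\{|h-1|\le\varepsilon,\ |\omega|\le\varepsilon\}$.

**Lemma 3.1.** *The following estimates hold behind the front:*
$$\mathfrak e\asymp\varpi(h-1)+(a-h)(1+h^{-2}),\qquad \varpi(h-1)\ge c\,\frac{(h-1)^2(h+1)}{h^2}+c\lambda(1-h)_+^2, \tag{3.3}$$
$$\ell^2\le C\mathfrak e,\qquad |a-1|+|w|\le C(\sqrt{\mathfrak e}+\mathfrak e),\qquad \varpi^2\le C\lambda\mathfrak e\ \text{ if }x\le1, \tag{3.4}$$
$$1+a+|w|+|\ell|+|\varpi|\le C_\varepsilon\mathfrak e\quad\text{outside }\mathcal G_\varepsilon, \tag{3.5}$$
$$r(q-\tilde q)+\varpi\le0,\qquad |r(u-\tilde q)+\varpi a|\le C\mathfrak e, \tag{3.6}$$
$$|\varpi-\mathsf G(r,\sigma)(a-1)|+|w-\mathsf R(r,\sigma)\ell|\le C_d\,\mathfrak e\quad\text{if }x\ge d>0 . \tag{3.7}$$

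*Proof.* With $z=r\sigma$ we have $\varpi=r^2\sigma(T(hz)-T(z))$. By (2.1), $\varpi$ has the sign of $h-1$, and
$$c|1-h^{-2}|\le|\varpi|\le C\min\{\lambda|1-h^{-2}|,\ 1+h^{-2}\}.$$
For $h\le1$ we also have $|\varpi|\ge c\lambda|1-h^{-2}|$. This proves the second part of (3.3).

Next,
$$\mathfrak e=\varpi(h-1)+(a-h)\big(\varpi+r^2\rho q^2(1+\cos\omega)\big).$$
At fixed $\sigma$, one has $\partial_p(p+\rho q^2)=M^2-1$. Integration from the stagnation state gives $p+\rho q^2-\sigma\asymp\rho q^2$ for all subsonic states. Moreover $r^2\rho q^2\asymp h^{-2}$ and $r^2(\sigma-\tilde P)\asymp1$. Thus $\varpi+r^2\rho q^2\asymp1+h^{-2}$, which completes (3.3).

Estimates (3.4) and (3.5) follow from (3.3) and the identities $a-h=h(\sec\omega-1)$ and $\ell=\sin\omega/(\rho h)$. For the last bound in (3.4), note that $h\ge1/z\ge c$ when $x\le1$.

Since $\partial_pq=-rh$ at fixed $r$ and $\sigma$,
$$r(q-\tilde q)+\varpi=-r^2\int_{\tilde P}^p(h(p')-1)\,dp'\in[-\varpi(h-1),0].$$
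Both $r(q-u)$ and $|\varpi(a-1)|$ are at most $C\mathfrak e$, so (3.6) holds. Finally, (3.7) is Taylor's formula on $\mathcal G_\varepsilon$ for a small $\varepsilon=\varepsilon(d)$, and it follows from (3.5) elsewhere. ∎

In particular $\mathfrak e\ge0$, with equality only if $h=1$ and $\omega=0$. If $E=0$ and $\mathcal E\equiv0$, the solution is therefore a Courant–Friedrichs solution.

### 3.2. The div–curl identity and the balance of radial momentum

Let $F(x)=\langle\ell W\rangle$, so that $F(0)=0$. Integrating $d\Phi\wedge dW$ and using (2.6), we find
$$F'=\langle r^2p(a-1)+\ell w\rangle=\mathcal E+\langle r^2\tilde P(a-1)\rangle . \tag{3.8}$$
Since $\langle a-1\rangle=0$, we may subtract from $\tilde P$ the function $P(r,S(\min\{r,b\}))$, which depends on $x$ alone. Behind the front the difference lies between $0$ and $C\lambda\eta$. As $(1-a)_+\le(1-h)_+$, (3.3) and Young's inequality give
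$$F'\ge(1-\varepsilon)\mathcal E-C\varepsilon^{-1}\lambda r^4N^2\qquad(0<\varepsilon<1). \tag{3.9}$$

The next lemma shows that an oblique front must leave energy in the flow behind it.

**Lemma 3.2.** *There is $d_0=d_0(\gamma)\in(0,1)$ such that, if $2\xi_b\le d\le\min\{X,d_0\}$, then*
$$d\,E\le C\int_0^d\mathcal E\,dx .$$

*Proof.* Let $H=u-\bar q+r(p-\bar P)a$ and $\bar{\mathsf G}=\mathsf G(r,\bar\sigma)$. From (2.6), (2.7) and $\bar q_x=-r\bar P_x$ we obtain
$$\partial_xH-\partial_\psi\big(r(p-\bar P)w\big)=\mathcal R,\qquad r\mathcal R=r^2(p-\bar P)a+\ell w-\bar{\mathsf G}(a-1)+r^2\bar P_\psi w .$$
The associated one-form is
$$H\,d\psi+r(p-\bar P)w\,dx=(u-\bar q)\,d\psi+r(p-\bar P)\,dy.$$
It vanishes along the walls. It also vanishes along the front, where $d\psi=dy$ and $u+rp=q_-+rp_-=\bar q+r\bar P$. Hence
$$\langle H\rangle(x)=\int_0^x\langle\mathcal R\rangle\,dx'\qquad(x>\xi_b). \tag{3.10}$$
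We estimate both sides for $x\le1$.

For the left side, write
$$rH=\big[r(u-\tilde q)+\varpi a\big]+r^2(\tilde P-\bar P)(a-1)+r\big[(\tilde q+r\tilde P)-(\bar q+r\bar P)\big].$$
The function $Q(T(z))+zT(z)$ has derivative $T(z)\ge t_*$, so the last term is at least $t_*\Delta$. By (3.1)–(3.3) and (3.6),
$$rH\ge t_*\Delta-C\mathfrak e-C\lambda\Delta^2\ge\tfrac12t_*\Delta-C\mathfrak e .$$

For the right side, apply the concavity of $T$ at the point $r\bar\sigma$ to $p=\sigma T(hr\sigma)$. This gives
$$r^2(p-\bar P)\le\bar{\mathsf G}(h-1)+C\lambda\Delta(1+h).$$
Together with (3.2), it yields
$$r\mathcal R\le\mathfrak e+C\lambda\Delta(1+a)-\bar{\mathsf G}(a-h)+C\lambda\sqrt\Delta\,|w| .$$
If $|w|\le1$, then $a-h\ge cw^2$, and the last two terms add up to at most $C\lambda\Delta$. If $|w|>1$, the last term is at most $C\mathfrak e$, by (3.1) and (3.5). Also $a\le C(1+\mathfrak e)$. So $\mathcal R\le C(\mathfrak e+\lambda\Delta)$.

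By (3.10) and (2.2), for $d/2<x<d$,
$$E\le C\mathcal E(x)+C\int_0^d\mathcal E+C\sqrt d\,E .$$
Choose $d_0$ so that the last term can be absorbed, and integrate in $x$. ∎

## 4. Uniqueness of the Courant–Friedrichs solution

### 4.1. Short subsonic regions

**Lemma 4.1.** *There is $X_0=X_0(\gamma)\in(0,d_0]$ such that, if $X\le X_0$ and $\delta$ is small in terms of $\gamma$, the solution is a Courant–Friedrichs solution.*

*Proof.* Put $\lambda_b=\lambda(\xi_b)$, $\kappa=\int_0^X\lambda$ and $\mathcal A=\int_0^X\mathcal E$. By (2.2) and Lemma 2.1,
$$\kappa\le\min\{2X\lambda_b,\ C\sqrt X\},\qquad D\asymp\frac{\xi_b}{\lambda_b},\qquad \sigma_1-\sigma_0\le D+\frac{C\delta^2}{\lambda_b^2}\le\frac{C\delta}{\lambda_b}. \tag{4.1}$$

*Step 1. The oscillation of the front is much smaller than $X$.* We have $p_+(b)/\sigma_0-t_*\asymp1/\lambda_b$. By (4.1), also $p_+(b)/\sigma_1-t_*\ge c/\lambda_b$. So $z_b=\alpha(p_+(b)/\sigma_1)$ satisfies $1-1/z_b\ge c\lambda_b^{-2}$. It follows that $1-b/(rz_b)\ge c\lambda^{-2}$ for $r\ge b$.

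By (2.10) and (2.1),
$$p_e\le\sigma_1T(z_br_1/b)\le p_+(b)+C\kappa.$$
Since $|dp_+/dx|\le C\lambda$, we also have $p_e\le p_+(1)+C\kappa$. In particular, $p_e\le\sigma_0-c$ for small $X_0$.

For $\sigma_0\le\sigma\le\sigma_1$, define
$$\mathcal L(\sigma)=\ln\big(r_1j(p_e,\sigma)\big),$$
so that $h=e^{-\mathcal L(\sigma)}$ on the exit. The properties of $j$ give
$$c\le\mathcal L'(\sigma)\le\partial_\sigma\ln j(p_+(r),\sigma)+C\kappa\le C\qquad\text{for }r=1\text{ and }r=b .$$
We integrate these inequalities in $\sigma$ and use (2.10):
$$\mathcal L(S(1))\le C\kappa D,\qquad -C\kappa(\sigma_1-\sigma_0)\le\mathcal L(\sigma_0)\le-cD . \tag{4.2}$$
For small $X_0$, (4.1) and (4.2) imply $D\le C\kappa\delta^2\lambda_b^{-2}$. Hence
$$\xi_b+D\le C\delta^2X . \tag{4.3}$$
Lemma 3.2 now applies with $d=X$ and gives
$$XE\le C\mathcal A . \tag{4.4}$$

*Step 2. The mass flux through the exit.* Let $s=S(1)-\bar\sigma$, whose range is $[0,D]$. On the exit, (4.2) gives
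$$1-a\le1-h\le\mathcal L(\sigma)\le C\kappa D-cs+C\Delta . \tag{4.5}$$
The left side has mean zero. Therefore
$$\langle s\rangle\le C(\kappa D+E),\qquad \mathcal L(\sigma_0)\ge-C\langle\eta\rangle\ge-C(D+E). \tag{4.6}$$
Integrating $(s^{3/2})'$ and using (2.3), we get $D^3\le C\langle s\rangle E$. So either $D^2\le C\kappa E$ or $D^{3/2}\le CE$. By (4.1) and (4.3), in both cases
$$D^2\le C\sqrt X\,E . \tag{4.7}$$

*Step 3. The potential on the exit.* Let $\hat\Phi=\Phi(X,\cdot)-\min\Phi(X,\cdot)\ge0$. The Lipschitz functions $\min_\psi\Phi$ and $\max_\psi\Phi$ have derivatives $-r^2p_m$ and $-r^2p_M$ almost everywhere on $(0,X)$ and $(\xi_b,X)$ respectively. Lemma 2.2 and the Hölder continuity of $T$ give
$$p_m\le\sigma_0T\big(r\sigma_0e^{-\mathcal L(\sigma_0)}\big)\le p_e,\qquad \max\{p_M,t_*\sigma_1\}\ge p_e-C\sqrt X .$$
Also $p_M>t_*\sigma_0\ge t_*\sigma_1-C\delta$, and $\operatorname{osc}\Phi(\xi_b,\cdot)\le C\xi_b$. Hence, by (4.3),
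$$\max\hat\Phi\le C(\sqrt X+\delta)X . \tag{4.8}$$

To estimate the mean of $\hat\Phi$, we use $\langle\hat\Phi\rangle=\int_0^Xr^2\langle p_m-p\rangle\,dx$. By (4.6) and the concavity of $T$,
$$p_m\le P(r,S(1))+C\lambda(D+E).$$
Behind the front, $P(r,S(1))-p\le C\lambda D+|\varpi|$. Ahead of it, Lemma 2.1 and (2.5) give $P(r,S(1))-p_-\le C/\lambda$, and $\int_0^\xi\lambda^{-1}\le Cs$. Using (3.4) and (4.6), we conclude that
$$\langle\hat\Phi\rangle\le C\big(\kappa D+E+\sqrt{\kappa\mathcal A}\big). \tag{4.9}$$

*Step 4. Conclusion.* Integration by parts gives $F(X)=\langle\hat\Phi(1-a)\rangle$. From (4.1), (4.3), (4.5) and (4.7)–(4.9),
$$F(X)\le C\kappa D\langle\hat\Phi\rangle+CE\max\hat\Phi\le C(\sqrt X+\delta)(XE+\mathcal A).$$
On the other hand, $W$ vanishes on the front and on the walls, so (3.8) gives
$$F(X)=\mathcal A+\int_0^Xr^2\big\langle(\tilde P-\bar P)(a-1)-\bar P_\psi W\big\rangle\,dx .$$
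By (3.1)–(3.3), $(\tilde P-\bar P)(a-1)\ge-C\delta\sqrt{\Delta\,\mathfrak e}$. By (3.2), (3.4) and $W_x=w$,
$$\int_0^X\langle|\bar P_\psi W|\rangle\le C\kappa\int_0^X\langle\sqrt\Delta\,|w|\rangle\le C\kappa(XE+\mathcal A).$$
Combining these estimates with (4.4), we obtain $\mathcal A\le C(\sqrt X+\delta)\mathcal A$. For small $X_0$ and $\delta$ this forces $\mathcal A=0$, and then $E=0$. ∎

### 4.2. Energy bounds in longer subsonic regions

We now assume $X\ge X_0$, and we take $\delta$ so small that $\xi_b<X_0/2$.

**Lemma 4.2.** *If $n:=r_1^2N\le9$, then on the exit*
$$|W|\le Cn,\qquad F\le Cn^2,\qquad \langle r(q-u)\rangle\le Cn^2 .$$

*Proof.* Let $I=[X-X_0/2,X]$. By (3.9), $F\ge-Cn^2$ on $[0,X]$, and
$$\int_I(\mathcal E+|F'|)\le C(F(X)_++n^2).$$
Put $\mathcal J=\langle u+rpa-\tilde q-r\tilde P\rangle$. On $I$, (2.7) and (3.8) give
$$r\mathcal J=\langle r(u-\tilde q)+\varpi a\rangle+F'-\mathcal E,\qquad r\mathcal J'=F'+\langle\varpi\rangle .$$
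Since $\langle a-1\rangle=0$, (3.7) and (3.4) show that
$$|\langle\varpi\rangle|\le C\mathcal E+C\langle\eta|a-1|\rangle\le C(\mathcal E+N^2).$$
With (3.6), we obtain
$$r_1|\mathcal J(X)|\le C\int_Ir(|\mathcal J|+|\mathcal J'|)\le C(F(X)_++n^2).$$
The pressure is constant on the exit, so $\langle pa\rangle=\langle p\rangle$ there. The first inequality in (3.6) then gives
$$\langle r(q-u)\rangle(X)\le-r_1\mathcal J(X)\le C(F(X)_++n^2). \tag{4.10}$$

By (2.11), $-\varpi\le Cr_1^2\eta$ on the exit. Hence $(h^{-2}-1)_+\le Cr_1^2\eta$ there, which implies
$$|W|\le\Theta\langle(1-a)_+\rangle\le Cn,\qquad \langle rq\rangle\le C\langle h^{-1}\rangle\le C .$$
Since $\ell^2\le2rq\cdot r(q-u)$, (4.10) yields $F(X)\le Cn\,(F(X)_++n^2)^{1/2}$. Thus $F(X)\le Cn^2$, and (4.10) gives the last assertion. ∎

If $N=0$, then $E=0$, and Lemma 4.2 with (3.9) gives $\mathcal E\equiv0$. It remains to exclude $N>0$ in two cases.

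* **Case A:** $X\le X_1$, for a given $X_1\ge1$.
* **Case B:** $\Theta\le\Theta_0<\pi/2$.

From now on the constants may also depend on $X_1$ in Case A, and on $\Theta_0$ in Case B.

Assume $N>0$, and recall that $N\le C\delta$. Set $x_1=X$ if $r_1^2N\le9$. Otherwise define $x_1$ by $e^{2x_1}N=1$; in that event $x_1<X-1$. For small $\delta$ we have $x_1\ge X_0$, and $x_1=X$ in Case A.

**Lemma 4.3.** *For small $\delta$,*
$$|W(x_1,\cdot)|\le Ce^{2x_1}N,\qquad \int_0^x\mathcal E\le Ce^{4x}N^2\quad(0\le x\le x_1),\qquad E\le CN^2 .$$

*Proof.* The first bound is in Lemma 4.2 if $x_1=X$, and follows from $|W|\le\Theta$ otherwise. The third follows from the second and Lemma 3.2 with $d=X_0$. In Case A, the second follows from (3.9) and Lemma 4.2. It remains to prove it in Case B.

We first show that $F(x_1)\le Ce^{4x_1}N^2$. If $x_1=X$, this is Lemma 4.2. Otherwise, (3.9) and $|F|\le\Theta\langle|\ell|\rangle\le C\sqrt{\mathcal E}$ give $F'\ge cF^2-C$ on $[x_1,x_1+1]$. Since $F$ stays finite on this interval, $F(x_1)\le C$, which is the desired bound. By (3.9) it follows that $F\le C$ on $[0,x_1]$.

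Fix $x\in[X_0,x_1]$ and a small $\varepsilon\ge\delta$, and let $\mathsf R_0=\mathsf R(r,\sigma_0)$. By (3.7) and (2.5),
$$\mathsf R_0^{-1}(a-1)^2+\mathsf R_0\ell^2\le(1+C\varepsilon)\mathfrak e\quad\text{on }\mathcal G_\varepsilon .$$
Let $W^\circ(\psi)$ vanish at both walls and have derivative $(a-1)\mathbf 1_{\mathcal G_\varepsilon}$ minus its mean. By (3.5), $|W-W^\circ|\le C_\varepsilon\mathcal E$. Also
$$|W^\circ|\le C\sqrt{\mathcal E},\qquad \langle(W^\circ)^2\rangle\le(\Theta/\pi)^2\langle(a-1)^2\mathbf 1_{\mathcal G_\varepsilon}\rangle .$$
Split $\langle\ell W^\circ\rangle$ into the parts over $\mathcal G_\varepsilon$ and its complement. Then (3.4) and (3.5) give
$$F\le(1+C\varepsilon)\frac{\Theta_0}{2\pi}\,\mathcal E+C_\varepsilon\mathcal E^{3/2}.$$
Because $2\pi/\Theta_0>4$, we can fix $\varepsilon$, $\nu>4$ and $F_0>0$ so that $(1-\varepsilon)\mathcal E\ge\nu\min\{F,F_0\}$.

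By (3.9) and $F\le C$, the function $Z=F_+e^{F/F_0}$ satisfies
$$Z'\ge\nu Z-Ce^{4x}N^2$$
almost everywhere on $[X_0,x_1]$. Integrating backward from $x_1$ gives $F\le Z\le Ce^{4x}N^2$. One more use of (3.9) proves the second bound for $x\ge X_0$, and hence for all $x\le x_1$. ∎

### 4.3. Proof of Theorem 1.2

By Lemma 4.1 and the discussion above, it suffices to derive a contradiction from $X\ge X_0$ and $N>0$ in Cases A and B.

*Step 1. The front has a substantial low mode.* Let $k$ run through the positive multiples of $\pi/\Theta$, and put $\bar\sigma_k=\langle\bar\sigma\cos k\psi\rangle$. By Lemma 4.3, $\langle\Delta^2\rangle\le C\delta^2E\le C\delta^2N^2$. Since $\eta\le D+\Delta$, for small $\delta$ we get
$$N\le2D\le8\sum_k|\bar\sigma_k| .$$
By (2.3), $\sum k^2\bar\sigma_k^2\le CE\le CN^2$. The values of $k$ are at least $1/2$ apart, so
$$\sum_{k>K}|\bar\sigma_k|\le CK^{-1/2}N\qquad(K\ge1).$$
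Taking $K$ large, we find a mode with $\frac12\le k\le C$ and $|\bar\sigma_k|\ge cN$. Fix this mode. After changing the sign of both $\cos k\psi$ and $\sin k\psi$ if necessary, we have
$$\bar\sigma_k\ge cN . \tag{4.11}$$

*Step 2. The equations for this mode.* Put
$$W_k=\langle W\sin k\psi\rangle,\qquad \ell_k=\langle\ell\sin k\psi\rangle,\qquad p_k=\langle r^2p\cos k\psi\rangle .$$
By (2.6), $\ell_k'=kp_k$, $W_k'=\langle w\sin k\psi\rangle$ and $\langle(a-1)\cos k\psi\rangle=kW_k$.

Let $d\in(0,X_0/2)$ be a number to be chosen, and take $\delta$ so small that $\xi_b<d$. Let $\mathsf G_0$, $\mathsf R_0$ and $\mathsf S_0$ be the values of $\mathsf G$, $\mathsf R$ and $r^2P_\sigma$ at $(r,\sigma_0)$. All three are positive. For $x\ge d$, (3.4), (3.7) and $E\le CN^2$ give
$$W_k'=\mathsf R_0\ell_k+O_d(\mathcal E+N^2),\qquad p_k=k\mathsf G_0W_k+\mathsf S_0\bar\sigma_k+O_d(\mathcal E+r^2N^2). \tag{4.12}$$

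We claim that, with constants independent of $d$,
$$W_k(d)=O(d^{1/2}N+N^2),\qquad \ell_k(d)=kT(S(1))\,\bar\sigma_k+O(d^{1/4}N+N^2). \tag{4.13}$$
The first estimate follows from $W_x=w$, (3.4) and Lemma 4.3. For the second, write
$$\ell_k(d)=k\int_0^d\langle r^2(p-p_-)\cos k\psi\rangle\,dx.$$
Replacing $p$ by $\bar P$ behind the front changes this by at most
$$C\int_0^d\langle|\varpi|+\lambda\Delta\rangle\le C(d^{1/4}N+N^2),$$
by (2.2), (3.4) and Lemma 4.3. What remains is $k\langle\Psi(\xi)\cos k\psi\rangle$, where
$$\Psi(\xi)=\int_\xi^dr^2\big(P(r,S(e^\xi))-p_-(r)\big)\,dx .$$
With $f=e^\xi$, (1.3), (2.2) and (2.5) give
$$\Psi'(\xi)=fS'(f)\Big(f^2T(fS(f))+\int_\xi^dr^2P_\sigma\,dx\Big)=fS'(f)\big(T(S(1))+O(\sqrt d)\big).$$
Thus $\Psi(\xi)=\text{const}+T(S(1))\bar\sigma+O(\sqrt d\,\eta)$, which proves (4.13).

*Step 3. Positivity.* On $[d,x_1]$, let $(\varphi,\chi)$ solve the adjoint system
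$$\varphi'=-\mathsf R_0\chi,\qquad \chi'=-k^2\mathsf G_0\varphi,\qquad \varphi(x_1)=0,\quad\chi(x_1)>0,$$
normalized by $\varphi(d)+\chi(d)=1$. Both functions are nonnegative and decreasing.

Let $\rho_0=\lim_{r\to\infty}\mathsf R_0$. Then $\mathsf R_0/\rho_0$ and $\rho_0\mathsf G_0$ both equal $1+O(\lambda r^{-2})$. So $V=k\varphi/\rho_0+\chi$ satisfies $V'=-kV(1+O(\lambda r^{-2}))$. Since $\lambda r^{-2}$ is integrable in $x$,
$$\varphi+\chi\asymp e^{-kx},$$
uniformly in $d$. Moreover $c\le\int_d^{X_0}(\varphi+\chi)\le C\varphi(d)$.

By (4.12),
$$(\varphi\ell_k+\chi W_k)'=k\varphi\,\mathsf S_0\bar\sigma_k+O_d\big(e^{-kx}(\mathcal E+r^2N^2)\big),$$
and the first term on the right is nonnegative. Integrate, and use (4.11) and (4.13):
$$\chi(x_1)W_k(x_1)\ge cN-C(d^{1/4}N+N^2)-C_d\int_d^{x_1}e^{-kx}(\mathcal E+r^2N^2)\,dx .$$
In Case A the last integral is at most $CN^2$. In Case B we have $k\ge k_*:=\min\{\pi/\Theta_0,3\}>2$. Lemma 4.3 and $e^{2x_1}N\le9$ then bound the integral by
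$$CN^2e^{(4-k_*)x_1}\le CN^{k_*/2}.$$
We now fix $d$ small, and then take $\delta$ small. In both cases,
$$\chi(x_1)W_k(x_1)\ge cN . \tag{4.14}$$

*Step 4. Case B reduces to Case A.* In Case B, Lemma 4.3 bounds the left side of (4.14) by $Ce^{-(k_*-2)x_1}N$. Hence $x_1$ is bounded by a constant depending only on $\gamma$ and $\Theta_0$. For small $\delta$ this excludes $e^{2x_1}N=1$. So $X=x_1$ is bounded, and we are in Case A.

*Step 5. The exit condition.* In Case A, $x_1=X$, and $p_k(X)=0$ because the exit pressure is constant. By (4.11), (4.12) and (4.14),
$$N\le C(\mathcal E(X)+N^2). \tag{4.15}$$
It remains to estimate $\mathcal E(X)$.

By (2.11) and (3.1), for small $\delta$ we have $p_e\le\sigma_0-2\varepsilon$, with some $\varepsilon=\varepsilon(\gamma,X_1)\in(0,c_0]$. Since $dx\,dy=a\,dx\,d\psi$, (3.5) and Lemma 4.3 show that $\{|\omega|>\frac12\}$ has area at most $CN^2$. Lemma 2.4(a) with $t_0=\frac12$ therefore gives $|\omega|\le1$ on the exit.

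On the exit, $h=e^{-\mathcal L(\sigma)}$ with $\mathcal L(\sigma)=\ln(r_1j(p_e,\sigma))$, and $0<\mathcal L'\le C$. We have $\mathcal L(\sigma_0)\le0$ by (2.10), and $\langle\mathcal L(\sigma)\rangle\ge\langle1-a\rangle=0$. Hence $|h-1|\le C(\eta+N)$ there. Since $|\omega|\le1$, we also have $a-h\le Cr(q-u)$. By (3.3) and Lemma 4.2,
$$\mathcal E(X)\le CN^2.$$
Now (4.15) gives $N\le CN^2$. As $0<N\le C\delta$, this is impossible for small $\delta$. Theorem 1.2 is proved. ∎

### 4.4. Proof of Theorem 1.1

Let $\delta$ be the constant of Theorem 1.2 for $\Theta_0=\pi/4$ and $L=2$. Let $\delta'\le\frac12$ be the corresponding constant of Lemma 2.5. Both depend only on $\gamma$. By these two results, every solution with $\min\{\Theta,X\}\le\delta'$ is a Courant–Friedrichs solution.

For small $\delta_0$, this condition holds for every solution in (i), because $X\le\ln(r_1/r_0)$. It also holds for every solution in (ii), by Lemma 2.3(i). The radial solutions were classified in §1.2, so (i) and (ii) follow.

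For (iii), let $\delta$ be the constant of Theorem 1.2 for $\Theta_0$ and $2L$. By Lemma 2.3(ii), if $M_*$ is close enough to $1$, every solution satisfies $|\beta|\le\delta$ and $\tau\le2\min f$. Thus either $\Theta\le\Theta_0$ or $r_1\le2L\min f$, and Theorem 1.2 shows that the solution is radial. Its exit pressure identifies it as $U^\tau$. ∎
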